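# A short proof of the right-equidistant theorem in the maximum norm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Golovanov, Kupavskii and Sagdeev proved that the longest right-equidistant sequence in $\ell_\infty^n$ has $2^{n+1}-1$ points. We prove the upper bound from first principles in two short steps. The sequence is the union of two sets that share its last point and contain no degenerate triangle, and each such set injects into the subsets of $\{1,\dots,n\}$. Neither induction nor Dilworth's theorem is needed. Their theorem on odd distances follows at once. We also answer a question from their paper in the negative.

## 1. Introduction

Let $\ell_\infty^n$ be $\mathbb R^n$ with the norm $\|x\|=\max_k|x_k|$. A sequence $p_1,\dots,p_m$ of distinct points is *right-equidistant* if each point is at the same distance from all later points. That is, there are positive numbers $r_1,\dots,r_{m-1}$ such that
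$$\|p_i-p_j\|=r_i\qquad\text{whenever } i<j.$$
The same definition applies in any metric space.

The two main results of Golovanov, Kupavskii and Sagdeev [2] are the following.

**Theorem 1.** *For every $n\ge1$, the maximum length of a right-equidistant sequence in $\ell_\infty^n$ is $2^{n+1}-1$.*

**Theorem 2.** *For every $n\ge1$, the maximum number of points in $\ell_\infty^n$ whose pairwise distances are odd integers is $2^n$.*

**Previous work.** In an arbitrary $n$-dimensional normed space, right-equidistant sequences have length $O(3^n n)$. This is due to Polyanskii [5], who improved a bound of Naszódi, Pach and Swanepoel [3].

The only earlier proof of the sharp upper bound in Theorem 1 that we know of is the one in [2], which already includes a simplification by Bogdanov. It proceeds by induction on $n$ and partially orders the points by an open cone. Three lemmas bound the height of this order, bound its width, and show that any two three-element chains intersect. The last lemma is the delicate step. Dilworth's theorem then gives the recursion $f(n)\le 2f(n-1)+1$ for the maximum length. Theorem 2 is proved there by a separate induction, again using Dilworth's theorem.

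**What is new.** Our main contribution is a simpler proof of the upper bound in Theorem 1, given in full in Section 2. The new observation is that splitting the points by the parity of $\lfloor\log_2 r_i\rfloor$ destroys every degenerate triangle, even when the last point is put in both parts. This removes the need for the induction, the intersecting-chains lemma and Dilworth's theorem. It also explains the answer as $2^n+2^n-1$.

Both ingredients have precedents. The labelling in our lemma is the simplest case of an argument of Blokhuis and Wilbrink [1], also used by Swanepoel [6, Theorem 1]. Polyanskii [5] groups the $r_i$ periodically on a logarithmic scale, into $n$ classes, in preparation for a volume estimate.

For completeness, Section 3 gives the matching construction from [2] and proves Theorem 2. Sections 2 and 3 use no external results. Section 4, which is not needed for either theorem, gives a counterexample to Question 1 of [2].

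## 2. The upper bound

Three distinct points form a *degenerate triangle* if one of their three distances is the sum of the other two.

**Lemma.** *A set $S\subset\ell_\infty^n$ with no degenerate triangle has at most $2^n$ points.*

*Proof.* Label each $x\in S$ by the following subset of $\{1,\dots,n\}$:
$$L(x)=\{k:\ x_k-y_k=\|x-y\|\text{ for some } y\in S\setminus\{x\}\}.$$
It suffices to show that distinct points $x,y\in S$ have different labels. After swapping them if necessary, we have $x_k-y_k=\|x-y\|$ for some $k$, so $k\in L(x)$. Suppose that also $k\in L(y)$, so that $y_k-z_k=\|y-z\|$ for some $z\in S\setminus\{y\}$. Then $x_k>y_k>z_k$ and
$$\|x-z\|\ \ge\ x_k-z_k\ =\ \|x-y\|+\|y-z\|\ \ge\ \|x-z\|.$$
Thus $x,y,z$ form a degenerate triangle, a contradiction. ∎

*Proof of the upper bound in Theorem 1.* Let $p_1,\dots,p_m$ be right-equidistant. For $i<m$, put $p_i$ in $S_0$ if $\lfloor\log_2 r_i\rfloor$ is even, and in $S_1$ if it is odd. Put $p_m$ in both sets.

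For $i<j<l$, the triangle $p_ip_jp_l$ has sides $r_i,r_i,r_j$, so it is degenerate only if $r_j=2r_i$. In that case $\lfloor\log_2 r_j\rfloor=\lfloor\log_2 r_i\rfloor+1$, and since $i,j<m$, neither set contains both $p_i$ and $p_j$. Hence neither set contains a degenerate triangle, and the lemma gives
$$m+1=|S_0|+|S_1|\le 2^n+2^n. \qquad ∎$$

## 3. The construction, and odd distances

*Proof of the lower bound in Theorem 1.* This is the construction of [2], rescaled. For an integer $0\le a<2^n$, let $v_a\in\{0,1\}^n$ be its vector of binary digits. For $a=2^n-1,\dots,2,1$ in turn, list the two points
$$2^a v_a,\qquad 2^{a+1}v_a,$$
and end with $v_0=0$. The list has $2^{n+1}-1$ terms.

Let $p=sv_a$ be a term other than the last, where $s\in\{2^a,2^{a+1}\}$, and let $q$ be a later term. If $q=2p$, then $\|p-q\|=s$. Otherwise $q=tv_b$ with $b<a$ and $0\le t\le s$. Then $p$ and $q$ both lie in $[0,s]^n$. Since $b<a$, some binary digit is $1$ in $a$ and $0$ in $b$, so again $\|p-q\|=s$. Hence the terms are distinct and the sequence is right-equidistant. ∎

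*Proof of Theorem 2.* A sum of two odd integers is even, so a set with pairwise odd distances has no degenerate triangle. By the lemma it has at most $2^n$ points. The set $\{0,1\}^n$ attains this bound. ∎

The upper bound in Theorem 2 also follows directly from the standard colouring $x\mapsto(\lfloor x_k\rfloor\bmod 2)_{k=1}^n$. Two points at odd distance differ by an odd integer in some coordinate, so they receive different colours.

## 4. Other norms

The splitting step in Section 2 works in every metric space $X$. If every subset of $X$ with no degenerate triangle has at most $g$ points, then every right-equidistant sequence in $X$ has at most $2g-1$ points.

Let $e(X)$ be the largest number of points of $X$ with all pairwise distances equal. Question 1 of [2] asks whether the bound $2e(X)-1$ holds in every finite-dimensional normed space. It does not.

**Proposition.** *There is a normed plane $X$ with $e(X)\le3$ that contains a right-equidistant sequence of six points.*

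*Proof.* Give $\mathbb R^2$ the norm $N(s,t)=\max\{4|t|,\ |s|+|t|\}$. Its unit ball is the hexagon with vertices $(\pm1,0)$ and $(\pm\frac34,\pm\frac14)$. Petty [4] proved that an $n$-dimensional normed space $X$ has $e(X)\le2^n$, with equality only if its unit ball is a parallelotope. Hence $e(X)\le3$.

Consider the sequence
$$(-2,0),\quad(2,0),\quad(0,1),\quad(0,-1),\quad(-1,-1),\quad(1,-1).$$
The first two points are at distance $4$. The difference $(s,t)$ between either of them and any of the last four has $|t|=1$ and $|s|\le3$, so it also has norm $4$. The difference between the third point and any later point has $|t|=2$ and $|s|\le1$, so it has norm $8$. The fourth point is at distance $1$ from each of the last two. Thus the sequence is right-equidistant, and its length is $6>2e(X)-1$. ∎

## References

1. A. Blokhuis and H. A. Wilbrink, *Alternative proof of Sine's theorem on the size of a regular polygon in $\mathbb R^n$ with the $\ell_\infty$-metric*, Discrete Comput. Geom. **7** (1992), 433–434.
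2. A. Golovanov, A. Kupavskii and A. Sagdeev, *Odd-distance and right-equidistant sets in the maximum and Manhattan metrics*, European J. Combin. **107** (2023), 103603. Numbering refers to arXiv:2202.03743.
3. M. Naszódi, J. Pach and K. Swanepoel, *Arrangements of homothets of a convex body*, arXiv:1608.04639.
4. C. M. Petty, *Equilateral sets in Minkowski spaces*, Proc. Amer. Math. Soc. **29** (1971), 369–374.
5. A. Polyanskii, *Pairwise intersecting homothets of a convex body*, arXiv:1610.04400.
6. K. J. Swanepoel, *Cardinalities of $k$-distance sets in Minkowski spaces*, Discrete Math. **197/198** (1999), 759–767; arXiv:0712.0953.
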